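# The Worst-Case Selfishness Function of Potential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apt and Schäfer characterized the selfishness level of a game by the appeal factors of unilateral deviations. They asked for a generalization that determines the *selfishness function*, the price of stability as a function of the players' altruism. We give one for the worst case over any class of potential games that is closed under superposition. At every level of altruism, the worst-case price of stability equals the worst-case inefficiency of potential minimizers, and it is the same for pure, mixed, correlated and coarse correlated equilibria.

This yields an exact characterization for congestion games with an arbitrary set of delay functions. For polynomial delays we obtain an explicit formula for every degree and every level of altruism. We also show that, with respect to correlated equilibria, every finite game has a finite selfishness level.

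## 1. Introduction

Suppose that each player of a game $G$ adds $\alpha$ times the social cost to his own cost. Apt and Schäfer (2014) call the least $\alpha$ for which a social optimum becomes a pure Nash equilibrium the *selfishness level* of $G$. Their characterization (Theorem 4 of their paper) expresses it through *appeal factors*, which divide a deviating player's gain by the loss to society.

The selfishness level tells us when the inefficiency disappears, but not how much of it remains for smaller $\alpha$. For this Apt and Schäfer proposed the function $f_G(\alpha)$, the price of stability of the altruistic game. They asked for its exact determination in congestion games and expected that their characterization would have to be generalized.

The usual way to bound $f_G(\alpha)$ is to examine a minimizer of a potential function. In a single game this can be very wasteful, since another equilibrium may be optimal. We show that in the worst case over a class of games nothing is lost. Copies of any potential game can be combined so that its potential minimizer is reproduced as the only equilibrium, with an arbitrarily small loss in the cost ratio.

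### 1.1 Our Contributions

1. We characterize (in Section 3) the worst-case selfishness function of every class of potential games closed under superposition. We also express the altruism needed to come within a factor $\rho$ of the optimum through appeal factors of *group* deviations. No monotonicity or convexity is assumed.

2. We reduce (in Section 4.1) the case of congestion games to a family of inequalities, each concerning a single facility. This is exact for every set of delay functions and appears to be new even without altruism.

3. We solve these inequalities (in Sections 4.2–4.4) for the classes in Table 1.

4. We prove (in Section 5.1) that correlated equilibria make the selfishness level of every finite game finite. For pure equilibria, Apt and Schäfer's theorem requires a stable social optimum.

| Delay functions | Worst-case selfishness function |
|---|---|
| Arbitrary set | Theorem 2 |
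| Positive and non-increasing | $\frac{\Gamma+\alpha}{1+\alpha}$ |
| Polynomials of degree at most $d$ | $1+\frac{d}{1+(d+1)\alpha}\cdot\frac{m}{m+d(1-1/r)}$ |
| All non-decreasing functions | $1+\frac1\alpha$ |

*Table 1: The parameters $\Gamma$, $m$ and $r$ are defined in Section 4.*

### 1.2 Related Work

The potential method for the price of stability is due to Anshelevich et al. (2008). The inefficiency of potential minimizers was studied in its own right by Asadpour and Saberi (2009). For altruistic players, Elias et al. (2010) and Chen et al. (2011) derived upper bounds for cost sharing and linear congestion games.

Closest to our work are the exact results for particular delays. Bilò (2014) determined the worst-case price of stability of linear congestion games with altruism, and Kleer and Schäfer (2019) treated a more general affine model. Christodoulou and Gairing (2016) settled polynomial delays without altruism. Theorem 3 contains their result ($\alpha=0$) and the linear case ($d=1$). Its proof uses their two equilibrium inequalities and the three kinds of facilities in their lower bound.

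For general delays, Roughgarden (2015) showed that smoothness arguments give the exact price of *anarchy* when delays are non-decreasing. Our characterization is a counterpart for the price of stability. Chandan, Paccagnan and Marden (2021) bound the trade-off between the two prices under taxes, with upper and lower bounds that do not match in general.

Our construction was suggested by the selection of potential optimizers in perfect foresight dynamics (Hofbauer & Sorger, 1999) and in global games (Frankel, Morris & Pauzner, 2003). Its analysis uses the random order argument of Shapley (1953). Section 5.1 adapts the dual reduction of Myerson (1997).

## 2. Selfishness Function

### 2.1 Definition

All games are finite. Player $i$ has a strategy set $S_i$ and a non-negative cost function $c_i$. The social cost is $SC=\sum_i c_i$, and its minimum is $OPT$. In the altruistic version $G(\alpha)$, where $\alpha\ge0$, player $i$ minimizes $c_i+\alpha SC$.

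A ***potential*** of $G$ is a function $\Phi$ that changes under every unilateral deviation by the same amount as the deviator's cost. In that case
$$\Phi_\alpha:=\Phi+\alpha SC$$
is a potential of $G(\alpha)$.

We consider three minima of the ratio $SC/OPT$, with the conventions $0/0=1$ and $x/0=\infty$ for $x>0$:

- $f_G(\alpha)$, the ***selfishness function***, is the minimum over the pure Nash equilibria of $G(\alpha)$;
- $g_G(\alpha)$ is the minimum over the minimizers of $\Phi_\alpha$;
- $f^{cc}_G(\alpha)$ is the minimum expected ratio over the coarse correlated equilibria of $G(\alpha)$, that is, the distributions from which no player gains by switching to a fixed strategy.

Clearly $f_G^{cc}\le f_G\le g_G$. The values for mixed and correlated equilibria lie between the first two.

For $\rho\ge1$ the ***$\rho$-selfishness level*** is
$$\mathrm{sl}_\rho(G):=\inf\{\alpha\ge0\mid f_G(\beta)\le\rho\text{ for all }\beta\ge\alpha\}.$$
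By Theorem 4(iv) of Apt and Schäfer (2014), $\mathrm{sl}_1(G)$ is their selfishness level.

A ***copy*** of $G$ in another game assigns each role $i$ of $G$ to a different player and maps that player's strategies into $S_i$. A ***superposition*** is a game in which each player pays the sum of the costs of his roles in finitely many copies of given games. Potentials and social costs add up over the copies. A non-empty class of potential games is ***closed*** if it contains all superpositions of its members.

For instance, the congestion games with delays from a given set form a closed class, since each copy can be given its own facilities. (We allow two strategies to name the same set of facilities.) The superpositions of any fixed collection of potential games also form a closed class.

### 2.2 Properties

Call a joint strategy $s$ *$\rho$-good* if $SC(s)\le\rho\cdot OPT$, and *$\rho$-bad* otherwise. For a good $s$ and a bad $s'$ define the ***appeal factor***
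$$AF(s',s):=\frac{\Phi(s)-\Phi(s')}{SC(s')-SC(s)}.$$
If $s$ and $s'$ differ for one player only, this is the appeal factor of Apt and Schäfer. Here any group of players may deviate. Put
$$A_\rho(G):=\min_{s\ \rho\text{-good}}\ \max\bigl(\{0\}\cup\{AF(s',s)\mid s'\ \rho\text{-bad}\}\bigr).$$

**Lemma 1.** *We have $g_G(\alpha)\le\rho$ iff $\alpha\ge A_\rho(G)$.*

*Proof.* Some minimizer of $\Phi_\alpha$ is good iff some good $s$ satisfies $\Phi_\alpha(s)\le\Phi_\alpha(s')$ for all bad $s'$. This inequality says that $\alpha\ge AF(s',s)$. ∎

Hence $\mathrm{sl}_\rho(G)\le A_\rho(G)$. The inequality can be strict.

**Example 1 (Stag Hunt).** Consider the following costs.

| | $a$ | $o$ |
|---|---|---|
| $a$ | $2,2$ | $2,5$ |
| $o$ | $5,2$ | $1,1$ |

The optimum $(o,o)$ is an equilibrium, so $f_G(0)=1$ and $\mathrm{sl}_1(G)=0$. The potential is $0$ at $(a,a)$, $2$ at $(o,o)$ and $3$ elsewhere, so $g_G(0)=2$ and $A_1(G)=1$.

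## 3. A Characterization Result

We first show that superposition closes this gap. A game is *dominance solvable* if iterated elimination of strictly dominated strategies leaves a single joint strategy.

**Lemma 2.** *Let $G$ be a potential game, $\alpha\ge0$ and $1\le\rho<g_G(\alpha)$. There is a superposition $\hat G$ of copies of $G$ such that $\hat G(\alpha)$ is dominance solvable and $f^{cc}_{\hat G}(\alpha)>\rho$.*

*Proof.* Let $G$ have $n$ players, and write $[n]=\{1,\dots,n\}$. Let $a$ minimize $\Phi_\alpha$ and let $o$ be a social optimum. Then $SC(a)>\rho\,SC(o)$.

For $I\subseteq[n]$, let $a^I$ be obtained from $a$ by switching each $i\in I$ to $o_i$. Let $v(k)$ be the average of $\Phi_\alpha(a^I)-\Phi_\alpha(a)$ over all $I$ of size $k$. Thus $v(0)=0$ and $v(k)\ge0$.

Since $g_G(\alpha)>1$, the function $\Phi_\alpha$ is not constant. So we can fix joint strategies $b,b'$ that differ for one player only and satisfy $\delta:=\Phi_\alpha(b')-\Phi_\alpha(b)>0$.

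*The weights.* Fix $M\ge n$. For $x\in(0,1)$, mark each element of $[M]$ independently with probability $x$. Let $Q_x$ consist of the $n$ smallest marked elements, or of all marked elements if there are fewer. For non-empty $Q\subseteq[M]$ put
$$w(Q):=\int_0^1\Pr[Q_x=Q]\,\frac{dx}{x}.$$
These numbers are rational. With $H_k$ the $k$th harmonic number,
$$\sum_Qw(Q)=\int_0^1\frac{1-(1-x)^M}{x}\,dx=H_M,\qquad \sum_{|Q|<n}w(Q)=\sum_{k=1}^{n-1}\binom Mk\int_0^1x^{k-1}(1-x)^{M-k}dx=H_{n-1}.\tag{1}$$

Let $t\in[M]$ and $J\subseteq[t-1]$ with $|J|<n$. Then $Q_x\cap[t]=J\cup\{t\}$ iff the marked elements of $[t]$ are exactly those of $J\cup\{t\}$. Therefore
$$\sum_{Q:\ Q\cap[t]=J\cup\{t\}}w(Q)=\int_0^1x^{|J|}(1-x)^{t-1-|J|}dx=\frac{|J|!\,(t-1-|J|)!}{t!}.\tag{2}$$

*The game.* There are $M$ active players, each with strategies $0$ and $1$. All other players are passive and have a single strategy. We use two kinds of weighted copies of $G$.

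- For each non-empty $Q\subseteq[M]$ with $|Q|\le n$, take one copy for each injection of $Q$ into the roles $[n]$, and divide the weight $w(Q)$ equally among these copies. An active player in role $i$ plays $a_i$ if he chooses $0$ and $o_i$ if he chooses $1$. Each remaining role $i$ goes to a new passive player, who plays $a_i$.
- For each active player, take one copy of weight $1/M$ whose other roles go to new passive players. In it, his choices $0$ and $1$ produce $b$ and $b'$, respectively.

After multiplication by a common denominator, the weights can be realized by repeating copies. This changes neither equilibria nor cost ratios, so we compute with the weights above.

*The equilibria.* Let $T$ be the set of active players who choose $1$. Up to a constant, the potential of $\hat G(\alpha)$ is
$$\Psi(T)=\sum_Qw(Q)\,v(|Q\cap T|)+\frac{\delta|T|}{M}.$$
Fix $t\in[M]$ and $T\subseteq[t-1]$. By (2),
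$$\Psi(T\cup\{t\})-\Psi(T)=\frac\delta M+\sum_{\substack{J\subseteq[t-1]\\|J|<n}}\frac{|J|!\,(t-1-|J|)!}{t!}\Bigl(v(|J\cap T|+1)-v(|J\cap T|)\Bigr).\tag{3}$$

We claim that the sum is non-negative. Order $[t]$ uniformly at random, and let $Z_j$ count the members of $T\cup\{t\}$ in the first $j$ positions. Credit a member of $T\cup\{t\}$ in position $j$ with $v(Z_j)-v(Z_{j-1})$ if $j\le n$, and with $0$ otherwise.

The coefficient in (3) is the probability that $J$ is the set of predecessors of $t$. So the sum in (3) is the expected credit of $t$. By symmetry, all members of $T\cup\{t\}$ have the same expected credit, and their credits add up to $v(Z_{\min(n,t)})$. Hence the sum equals
$$\frac{\mathbb E\,v(Z_{\min(n,t)})}{|T|+1}\ge0.$$

Thus, if all active players above $t$ choose $0$, player $t$ strictly prefers $0$, whatever the players below him do. Eliminating strategy $1$ for $t=M,M-1,\dots,1$ solves the game.

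The same induction applies to a coarse correlated equilibrium. If the players above $t$ choose $0$ almost surely, so does $t$, since otherwise he would gain by always choosing $0$.

*The costs.* Let $SC_{\max}$ be the largest social cost in $G$. By (1), the unique equilibrium costs at least $H_M\,SC(a)$. If all active players choose $1$, every copy with $|Q|=n$ is at $o$, so the social cost is at most
$$H_M\,SC(o)+(H_{n-1}+1)\,SC_{\max}.$$
Since $H_M\to\infty$, the ratio exceeds $\rho$ for large $M$. ∎

We can now state the main result.

**Theorem 1.** *Let $\mathcal G$ be a closed class of potential games.*

*(i) For every $\alpha\ge0$,*
$$F_{\mathcal G}(\alpha):=\sup_{G\in\mathcal G}f_G(\alpha)=\sup_{G\in\mathcal G}f^{cc}_G(\alpha)=\sup_{G\in\mathcal G}g_G(\alpha).$$

*(ii) The function $F_{\mathcal G}$ is non-increasing, and for every $\rho\ge1$,*
$$\sup_{G\in\mathcal G}\mathrm{sl}_\rho(G)=\inf\{\alpha\ge 0\mid F_{\mathcal G}(\alpha)\le\rho\}=\sup_{G\in\mathcal G}A_\rho(G).$$

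*Proof.* Part (i) follows from $1\le f^{cc}_G\le f_G\le g_G$ and Lemma 2.

For (ii), let $A^*=\sup_GA_\rho(G)$. By (i) and Lemma 1, $F_{\mathcal G}(\beta)\le\rho$ iff $\beta\ge A^*$. This gives the monotonicity, the second equality, and $\mathrm{sl}_\rho(G)\le A^*$ for all $G\in\mathcal G$. If $0\le\beta<A^*$, some $G\in\mathcal G$ has $f_G(\beta)>\rho$, and so $\mathrm{sl}_\rho(G)\ge\beta$. ∎

## 4. Examples

Throughout this section $\gamma:=\alpha/(1+\alpha)$.

### 4.1 Congestion Games

In a congestion game a strategy is a set of facilities. A facility with delay function $\ell\ge0$ and $x$ users charges each of them $\ell(x)$. Put
$$C_\ell(x):=x\ell(x),\qquad\phi_\ell(x):=(1-\gamma)\sum_{j=1}^x\ell(j)+\gamma\,x\ell(x).$$
Summing these over the facilities gives $SC$ and $\Phi_\alpha/(1+\alpha)$, respectively, where $\Phi$ is the potential of Rosenthal (1973).

Let $\mathcal D$ be a set of delay functions, not all identically zero. Write $F_{\mathcal D}$ for the worst-case selfishness function of the congestion games with delays in $\mathcal D$.

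A ***type*** is a tuple $\tau=(\ell,x,y,z)$ with $\ell\in\mathcal D$ and integers $x,y,z\ge0$. It describes a facility that $x$ players use only in a joint strategy $a$, $y$ players use only in a joint strategy $o$, and $z$ players use in both. With independent binomial variables, define
$$V_\tau(u):=\mathbb E\,\phi_\ell\bigl(z+\mathrm{Bin}(x,1-u)+\mathrm{Bin}(y,u)\bigr)-\phi_\ell(x+z).$$
This is the expected change of $\phi_\ell$ when each player switches from $a$ to $o$ with probability $u$. It is a polynomial that vanishes at $0$, so $V_\tau(u)/u$ is a polynomial too.

**Theorem 2.** *Let $1\le\rho<\infty$. Then $F_{\mathcal D}(\alpha)\le\rho$ iff there is a finite non-negative measure $\nu$ on $[0,1]$ such that, for every type $\tau=(\ell,x,y,z)$,*
$$C_\ell(x+z)+\int_{[0,1]}\frac{V_\tau(u)}u\,d\nu(u)\le\rho\,C_\ell(y+z).\tag{4}$$

A mass at $0$ expresses the Nash conditions, and a mass at $1$ compares the potentials of $a$ and $o$. The theorem says that these arguments, together with those for intermediate $u$, always suffice.

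*Proof.* Suppose that $\nu$ exists. Let $a$ minimize $\Phi_\alpha$ and let $o$ be optimal. The functions $V_\tau$ of the facilities have a non-negative sum, because $a$ is a minimizer. Summing (4) gives $SC(a)\le\rho\,SC(o)$.

Conversely, suppose that $F_{\mathcal D}(\alpha)\le\rho$. Let $\mathcal K\subseteq C[0,1]\times\mathbb R$ be the convex cone generated by the pairs
$$\bigl(V_\tau(u)/u,\ C_\ell(x+z)-\rho\,C_\ell(y+z)\bigr).$$
We claim that $\mathcal K$ misses the open cone $\mathcal U=\{(p,q)\mid\min p>0,\ q>0\}$.

Otherwise, since $\mathcal U$ is open, the sum over some finite list of types, with repetitions, lies in $\mathcal U$. Let $V$ be the sum of their functions $V_\tau$.

Take $n$ players, for $n$ large, each with two strategies $a_i$ and $o_i$. For each listed type and each ordering of the players, create a facility with delay $\ell$. The first $x$ players use it only in $a_i$, the next $y$ only in $o_i$, and the next $z$ in both. Then $SC(a)>\rho\,SC(o)$.

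By symmetry, $\Phi_\alpha(a^I)-\Phi_\alpha(a)=v(|I|)$ depends only on $|I|$, and
$$(1+\alpha)\,n!\,\frac{V(u)}u=\sum_{k=1}^n\binom nkv(k)\,u^{k-1}(1-u)^{n-k}.$$
By a theorem of Pólya (1928), a polynomial that is positive on $[0,1]$ has positive coefficients in the basis $u^j(1-u)^{n-1-j}$, $0\le j<n$, for all large $n$. So $v(k)>0$ for $k\ge1$, and $a$ is the unique minimizer of $\Phi_\alpha$. This game has $g_G(\alpha)>\rho$, contradicting Theorem 1.

The Hahn–Banach and Riesz theorems now give a measure $\nu\ge0$ and a number $\theta\ge0$, not both zero, such that $\int p\,d\nu+\theta q\le0$ on $\mathcal K$. Take a non-zero $\ell\in\mathcal D$, and let $z+1$ be the first argument at which it is positive. For $\tau=(\ell,0,1,z)$, the function $V_\tau(u)/u$ is a positive constant. Hence $\theta=0$ is impossible, and $\nu/\theta$ satisfies (4). ∎

### 4.2 Non-Increasing Delays

**Proposition 1.** *If all functions in $\mathcal D$ are positive and non-increasing, then*
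$$F_{\mathcal D}(\alpha)=\frac{\Gamma+\alpha}{1+\alpha},\qquad\text{where }\ \Gamma:=\sup_{\ell\in\mathcal D,\ y\ge1}\frac{\sum_{j=1}^y\ell(j)}{y\,\ell(y)}.$$

For example, the cost shares $\ell(x)=x^{-\beta}$ with $0\le\beta<1$ have $\Gamma=1/(1-\beta)$.

*Proof.* The claimed value equals $\sup_{\ell,y}\phi_\ell(y)/C_\ell(y)$. Since $C_\ell\le\phi_\ell$, comparing the potentials of a minimizer and an optimum gives the upper bound.

For the lower bound, note that $\phi_\ell(k)/k$ is non-increasing. So the type $(\ell,0,y,0)$ has $V_\tau(u)\ge u\phi_\ell(y)$. The type $(\ell,1,0,0)$ has $V_\tau(u)=-u\ell(1)$. Adding (4) for these types with weights $1$ and $\phi_\ell(y)/\ell(1)$ gives $\phi_\ell(y)\le\rho\,C_\ell(y)$. ∎

### 4.3 Polynomial Delays

Fix $d\ge1$ and put
$$m:=(1+\gamma)(2^d-1),\qquad\kappa:=\frac{1+\gamma d}{d+1}.$$
Let $r$ be the root in $(1,\infty)$ of
$$r^d+\frac dr=d+1+\frac m\kappa.$$
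The left side increases on $[1,\infty)$, and $m/\kappa\ge2^d-1$. So $r$ is unique and $r\ge2$.

**Theorem 3.** *For polynomial delays of degree at most $d$ with non-negative coefficients,*
$$F_{\mathcal D}(\alpha)=\rho_d:=1+\frac d{1+(d+1)\alpha}\cdot\frac m{m+d(1-1/r)}.$$

For $d=1$ we get $r=2+\sqrt3$ and $\rho_1=1+1/(\sqrt3+(1+\sqrt3)\alpha)$, which is the bound of Bilò (2014). For $d=2$ the value falls from about $2.361$ at $\alpha=0$ to about $1.386$ at $\alpha=1$.

We first establish an inequality. Define
$$K:=\kappa r^d-1=m+\gamma d-\frac{\kappa d}r,\qquad\Theta:=\frac{d+1}dK.$$
For the monomial $\ell(x)=x^k$, write $\phi_\ell(x)=x^{k+1}-(1-\gamma)\psi(x)$, where $\psi(x):=x^{k+1}-\sum_{j=1}^xj^k$. Its increments, for $x\ge1$, are
$$h(x):=\phi_\ell(x)-\phi_\ell(x-1)=(1-\gamma)x^k+\gamma\bigl(x^{k+1}-(x-1)^{k+1}\bigr).$$
We set $h(0):=0$.

**Claim 1.** *For $0\le k\le d$ and all integers $X,Y\ge0$,*
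$$E(X,Y):=\Theta\bigl(\psi(Y)-\psi(X)\bigr)+Y^{k+1}+(m-1)X^{k+1}+Xh(X)-Yh(X+1)\ge0.$$

*Proof.* For $k=0$ we have $E=mX$. So let $k\ge1$.

**Step 1: reduction to $1\le Y<X$.** The functions $h$ and $\psi$ are non-decreasing, with $h(1)=1$ and $\psi(0)=\psi(1)=0$. For $X\ge1$,
$$B(X):=\frac{h(X+1)-h(X)}{X^{k-1}}$$
is a polynomial in $1/X$ with non-negative coefficients. Thus it is non-increasing, and $B(1)=(1+\gamma)(2^k-1)\le m$. Hence $E(X,X)\ge0$, which also holds for $X=0$.

For $Y\ge X$ we have $(Y+1)^{k+1}-Y^{k+1}\ge h(Y+1)\ge h(X+1)$, so $E(X,Y+1)\ge E(X,Y)$. Finally, $E(X,0)\ge E(X,1)$. It remains to treat $1\le Y<X$.

**Step 2: the leading part.** Put $c:=1+\gamma k$ and $K_k:=\frac k{k+1}\Theta$. The homogeneous part of $E$ of degree $k+1$ is
$$P(X,Y):=(1+K_k)Y^{k+1}-cX^kY+(m+\gamma k-K_k)X^{k+1}.$$
We show that $P\ge0$ for all real $X,Y\ge0$. By the AM–GM inequality it suffices that
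$$1+K_k\ge\frac{c\,r^k}{k+1}\qquad\text{and}\qquad m+\gamma k-K_k\ge\frac{ck}{(k+1)r}.\tag{5}$$
For $k=d$ both are equalities, and $P(r,1)=0$.

For $d\ge2$, the bound $r\ge2$ gives
$$K\ge m+\gamma d-\tfrac12\kappa d\ge(1-\gamma)\bigl(2^d-\tfrac32\bigr)+\gamma\bigl(2^{d+1}-1\bigr)\ge\gamma d^2.\tag{6}$$
The middle inequality is affine in $\gamma$ and holds at $\gamma=0$ and $\gamma=1$.

Let $k<d$, and write $K_k=\omega K$ with $\omega=\frac{k(d+1)}{(k+1)d}=1-\frac{d-k}{(k+1)d}$. Since $r^d/d\ge r^k/k$,
$$1+K_k\ge\omega\kappa r^d=\frac{k(1+\gamma d)}{k+1}\cdot\frac{r^d}d\ge\frac{c\,r^k}{k+1}.$$
By (6),
$$m+\gamma k-K_k=\frac{\kappa d}r+(d-k)\Bigl(\frac K{(k+1)d}-\gamma\Bigr)\ge\frac{\kappa d}r\ge\frac{ck}{(k+1)r}.$$
This proves (5).

**Step 3: comparison with the leading part.** For $k=1$, expansion gives
$$E(X,Y)-P\bigl(X-\tfrac12,Y-\tfrac12\bigr)=(m-1-\gamma)\bigl(X-\tfrac14\bigr)+\tfrac{1+\gamma}4(2X-2Y-1)\ge0.$$

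For $k\ge2$ we show that $W:=E(X,Y)-P(X,Y-\frac12)\ge0$. With $R(x):=\sum_{j=1}^xj^k-\frac{x^{k+1}}{k+1}$,
$$\begin{aligned}W={}&(1+K_k)\bigl(Y^{k+1}-(Y-\tfrac12)^{k+1}\bigr)+\tfrac{k+1}kK_k\bigl(R(X)-R(Y)\bigr)-\tfrac c2X^k\\&-X\bigl(cX^k-h(X)\bigr)-Y\bigl(h(X+1)-cX^k\bigr).\end{aligned}\tag{7}$$
The trapezoid bound for the convex function $x^k$ gives $R(X)-R(Y)\ge\frac12(X^k-Y^k)$.

Regard $\gamma$ and $K_k$ in (7) as independent variables. Then $W$ is affine in the pair and increasing in $K_k$. By (6), and since $K_k\ge K/2$ when $k<d$,
$$K_k\ge(1-\gamma)\bigl(2^k-\tfrac32\bigr)+\gamma\bigl(2^{k+1}-1\bigr).$$
So it suffices to treat the two pairs
$$(\gamma,K_k)=\bigl(0,\,2^k-\tfrac32\bigr)\qquad\text{and}\qquad(\gamma,K_k)=\bigl(1,\,2^{k+1}-1\bigr).$$
We use $X\ge Y+1\ge2$ throughout.

*Case $k=2$.* Here $R(x)=x^2/2+x/6$. For $\gamma=0$,
$$16W=16(X-Y)^2+6X^2+38Y^2+10X-68Y+7\ge44Y^2-46Y+39>0.$$
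For $\gamma=1$,
$$4W=3(X-2Y)^2+15Y^2+11X-35Y+4\ge15Y^2-24Y+15>0.$$

*Case $k=3$.* Here $R(x)=x^3/2+x^2/4$. For $\gamma=0$, lowering $K_3$ to $6$ gives
$$W\ge3X^2(X-Y)-3XY+\tfrac12X^3+2X^2+\tfrac52Y(Y-1)(4Y-1)-\tfrac7{16}>0.$$
For $\gamma=1$,
$$W=(2X^3-6X^2Y+8Y^3)+X(9X-4Y-1)+14Y^3-29Y^2+7Y-1.$$
The first bracket is non-negative by AM–GM, and the second term is at least $(Y+1)(5Y+8)$. So $W\ge14Y^3-24Y^2+20Y+7>0$.

*Case $k\ge4$.* We have
$$Y^{k+1}-\bigl(Y-\tfrac12\bigr)^{k+1}=\tfrac12Y^k\sum_{j=0}^k\Bigl(1-\frac1{2Y}\Bigr)^j\ge(1-2^{-k-1})Y^k.$$
As $K_k\le2^{k+1}-1$, the first term of (7) is at least $K_kY^k$.

Next, $cX^k-h(X)\le h(X+1)-cX^k$, and these two numbers add up to $B(X)X^{k-1}$. Since $Y\le X$, the two terms subtracted in the second line of (7) total at most $\frac{X+Y}2B(2)X^{k-1}$. With $t:=Y/X$ we obtain
$$\frac W{X^k}\ge U+U't^k-\frac{1+t}2B(2),\qquad U:=\frac{k+1}{2k}K_k-\frac c2,\quad U':=\frac{k-1}{2k}K_k.$$
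Note that $U\ge K_k/2$, because $K_k\ge kc$.

- For $\gamma=0$ we have $B(2)=2(3/2)^k-2$. This is at most $K_k/2$ for $k\ge5$. For $k=4$ we have $B(2)=\frac{65}8\le\frac{137}{16}=U$.
- For $\gamma=1$ we have $B(2)=6(3/2)^k-8+2^{1-k}$. This is at most $K_k/2$ for $k\ge6$.
- For $\gamma=1$ and $k=4,5$, the triple $(U,U',B(2)/2)$ equals $(\frac{135}8,\frac{93}8,\frac{90}8)$ and $(34.8,\,25.2,\,18.8125)$, respectively. In both cases $U'\ge B(2)/2$. Hence $W/X^k\ge U-\frac12B(2)(1+t-t^k)$, which is non-negative because $t-t^4\le\frac12$ and $t-t^5\le\frac45$ on $[0,1]$. ∎

*Proof of Theorem 3.* Let $\Lambda:=K/(1-\kappa)=\Theta/(1-\gamma)$. The equation defining $r$ gives
$$\Lambda+1=\frac{m+\kappa d(1-1/r)}{1-\kappa},\qquad D:=\Lambda+1-m=\frac{\kappa\,(m+d(1-1/r))}{1-\kappa}>0.$$
Thus $\rho_d=(\Lambda+1)/D$. Let $\nu^*$ have mass $1/D$ at $0$ and mass $\Lambda/D$ at $1$.

Since (4) is linear in $\ell$, it suffices to check it for $\ell(x)=x^k$. With $X=x+z$ and $Y=y+z$,
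$$V_\tau(1)=\phi_\ell(Y)-\phi_\ell(X),\qquad V_\tau'(0)=yh(X+1)-xh(X)\le Yh(X+1)-Xh(X).$$
So the slack in (4) for $(\rho_d,\nu^*)$ is at least $E(X,Y)/D$, with equality when $z=0$. Claim 1 now gives $F_{\mathcal D}(\alpha)\le\rho_d$.

For the lower bound, let $(\rho,\nu)$ satisfy (4). Take $\ell(x)=x^d$ and $z=0$, and use three instances of (4).

1. Take $(x,y)=(\lfloor rN\rfloor,N)$, divide by $N^{d+1}$, and let $N\to\infty$. By the law of large numbers, $V_\tau/N^{d+1}$ tends to $\kappa\bigl((r-(r-1)u)^{d+1}-r^{d+1}\bigr)$. All these polynomials have degree at most $d+1$, so the convergence remains uniform after division by $u$.
2. Take $(x,y)=(1,1)$, for which $V_\tau=mu(1-u)$.
3. Take $(x,y)=(0,1)$, for which $V_\tau=u$.

Add them with the non-negative weights
$$w_1=1,\qquad w_2=\frac\kappa m\bigl(dr^{d+1}-(d+1)r^d+1\bigr),\qquad w_3=\kappa(r^{d+1}-1).$$
If $V$ is the weighted sum of the three polynomials, we get
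$$r^{d+1}+w_2+\int\frac{V(u)}u\,d\nu\le\rho\,(1+w_2+w_3).\tag{8}$$

The weights were chosen so that $V(0)=V'(0)=V(1)=0$. Moreover, $V''$ is non-increasing on $[0,1]$. So $V(u)/u^2=\int_0^1(1-s)V''(su)\,ds$ is non-increasing and vanishes at $1$. Hence $V\ge0$, and
$$\rho\ge\frac{r^{d+1}+w_2}{1+w_2+w_3}.$$

For $(\rho_d,\nu^*)$ all three instances are equalities, because $P(r,1)=E(1,1)=E(0,1)=0$. The integral in (8) then vanishes, so the last fraction equals $\rho_d$. Theorem 2 completes the proof. ∎

### 4.4 Non-Decreasing Delays

**Proposition 2.** *For the set of all non-decreasing delays and $\alpha>0$, we have $F_{\mathcal D}(\alpha)=1+1/\alpha$. For $\rho>1$, the supremum of the $\rho$-selfishness levels of these games is $1/(\rho-1)$.*

*Proof.* Since $\gamma C_\ell\le\phi_\ell\le C_\ell$, a potential minimizer costs at most $OPT/\gamma=(1+1/\alpha)\,OPT$. On the other hand, $\rho_d\to1+1/\alpha$ as $d\to\infty$. The second statement follows from Theorem 1(ii). ∎

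## 5. Extensions and Future Research Directions

### 5.1 Games without a Potential

By Theorem 1, correlation does not improve the worst case in a closed class of potential games. Without a potential it can make a decisive difference.

Let two players choose from $\mathbb Z_3$. A player pays $0$ if his choice equals his opponent's choice plus $1$, and pays $1$ otherwise. The social optima are the pairs of distinct choices. In a mixed profile supported on them, some player plays a pure strategy $x$. For every $\alpha$, the other player's unique best response is $x+1$, and then the first prefers $x+2$. So the selfishness level is infinite even for mixed equilibria.

Correlated equilibria never fail in this way.

**Theorem 4.** *For every finite game $G$ and all sufficiently large $\alpha$, the game $G(\alpha)$ has a correlated equilibrium supported on the social optima.*

*Proof.* Let $O$ be a non-empty set of joint strategies and $\mu$ a distribution on $O$. Say that the deviation $a\to b$ of player $i$ is *detected* if $\mu(a,s_{-i})>0$ and $(b,s_{-i})\notin O$ for some $s_{-i}$. We show that some $\mu$ satisfies
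$$\sum_{s_{-i}}\mu(a,s_{-i})\bigl(c_i(b,s_{-i})-c_i(a,s_{-i})\bigr)\ge0\tag{9}$$
for every undetected deviation. The theorem follows by taking $O$ to be the set of optima. Indeed, a detected deviation then strictly increases the expected social cost, and an undetected one leaves it unchanged.

We use induction on $\sum_i|S_i|$. Call $a\to b$, with $a\ne b$, *safe* if $(a,s_{-i})\in O$ always implies $(b,s_{-i})\in O$. If some $\mu$ with support exactly $O$ satisfies (9) for all safe deviations, we are done. Otherwise, Farkas' lemma gives weights $y_i(a,b)\ge0$ on the safe deviations, not all zero, such that
$$\sum_i\sum_by_i(s_i,b)\bigl(c_i(b,s_{-i})-c_i(s)\bigr)\le0\qquad\text{for all }s\in O.\tag{10}$$

After common scaling and adding loops, each $y_i$ is a Markov chain on $S_i$. Form the reduced game whose strategies are the stationary distributions of the recurrent classes. It has fewer strategies in total. Since the chains make only safe moves, each product of recurrent classes is contained in $O$ or disjoint from it, and at least one is contained in $O$. Apply the induction hypothesis to the set of products contained in $O$. Call the resulting distribution $\mu'$, and let $\mu$ be the distribution it induces on $O$.

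Let $a\to b$ be undetected under $\mu$, where $a$ has positive probability and lies in the class of $\sigma_i$. Given $a$, the opponents' reduced strategies have distribution $\mu'(\cdot\mid\sigma_i)$. Fix $\sigma_{-i}$ in its support, and put
$$L:=\{x\in S_i\mid\{x\}\times\operatorname{supp}\sigma_{-i}\subseteq O\}.$$
This set contains $a$ and $b$ and is closed under the chain $y_i$.

Average (10) over $\sigma_{-i}$. The other players' terms vanish by stationarity. So on $L$, the function $\eta:=c_i(\cdot,\sigma_{-i})$ does not increase in expectation under one step of the chain. It is therefore constant on each recurrent class in $L$, and
$$\eta(a)=\eta(\sigma_i),\qquad\eta(b)\ge\sum_{\sigma_i'}q(\sigma_i')\,\eta(\sigma_i').$$
Here $q$ is the distribution of the recurrent class reached from $b$, which does not depend on $\sigma_{-i}$.

Every $\sigma_i'$ with $q(\sigma_i')>0$ is supported in $L$, for each such $\sigma_{-i}$. So $\sigma_i\to\sigma_i'$ is undetected under $\mu'$. Averaging over $\sigma_{-i}$ and applying (9) in the reduced game proves (9) for $a\to b$. ∎

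### 5.2 Future Research Directions

Theorem 1 concerns the worst case over a class. For a single game the appeal factors give only an upper bound, as Example 1 shows.

The construction in Lemma 2 uses many players, and its cost ratio converges only at a logarithmic rate. We do not determine the worst-case selfishness function for a fixed number of players. Nor do we determine it for classes that are not closed, such as symmetric, singleton or network congestion games.

Finally, measures supported on $\{0,1\}$ suffice in Theorem 2 for polynomial delays. It would be interesting to know for which other sets of delays this holds.
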